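\documentclass[peerreview,12pt]{IEEEtran}
\usepackage{mathtools,amssymb,amsthm}
\def\FF{\mathbf F}\def\PP{\mathbf P}\def\EE{\mathbf E}
\DeclareMathOperator\BEC{BEC}
\DeclareMathOperator\poly{poly}
\DeclareMathOperator\polylog{polylog}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Shrinking Polar Kernels and Decoding Latency via Alphabet Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polar codes can have scaling exponent $2+\alpha$ for any $\alpha>0$. The published constructions, however, use kernels of size exponential in $1/\alpha$, and processing such a kernel over a general channel takes doubly exponential time. Duursma, Gabrys, Guruswami, Lin, and Wang suggested, on the strength of a quaternary example, that a larger alphabet is a better investment than a larger matrix.

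We prove that it is exponentially better. If the outputs of a kernel may be glued into non-binary symbols, kernels of size $\poly(1/\alpha)$ achieve exponent $2+\alpha$ over every binary memoryless symmetric channel. If they may not, size $2^{1/(3\alpha)}$ is necessary, even over the erasure channel. Our tool is a ``staircase kernel'' that turns any channel into a sequence of near-erasure channels. With other parameters, it gives codes for every discrete memoryless channel with gap to capacity $\delta$, length $\delta^{-2-\varepsilon}$, and decoding circuits of depth $\delta^{-1/2-\varepsilon}$ and quasi-polynomial size. This is about the square root of the latency of successive cancellation.
\end{abstract}

\begin{IEEEkeywords}
Polar code, scaling exponent, kernel size, non-binary alphabet, latency.
\end{IEEEkeywords}

\section{Introduction}

A code that operates within $\delta$ of the capacity of a channel with positive dispersion must have length $\Omega(\delta^{-2})$ \cite{PPV10}. A family of codes that gets by with length $O(\delta^{-\mu})$ is said to have \emph{scaling exponent} $\mu$. Ar\i kan's polar codes \cite{Ari09} have a finite scaling exponent \cite{GuX15,HAU14}, but it is at least $3.579$ \cite{HAU14}.

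The established remedy is to enlarge Ar\i kan's $2\times2$ kernel. This achieves $\mu=2+\alpha$ over $q$-ary erasure channels \cite{PfU16}, binary erasure channels (BECs) \cite{FHM21}, binary memoryless symmetric (BMS) channels \cite{GRY22}, and all discrete memoryless channels \cite{WaD21}. The price is high. The kernels of \cite{FHM21,GRY22} have size about $\exp(\alpha^{-1.01})$, and outside erasure channels the decoder spends time exponential in that size.

Duursma, Gabrys, Guruswami, Lin, and Wang \cite{DGG22} explored another remedy. They showed that a $2\times2$ kernel over $\FF_4$ has $\mu<3.451$ over BECs, a value that known binary kernels reach only at size about $15$. Their kernel is a $4\times4$ binary matrix whose outputs are \emph{glued} in pairs and passed on as symbols, as in the mixed kernels of \cite{PSL16}. They concluded that extending the alphabet appears more effective than enlarging the matrix. Is this an accident of small sizes, or does gluing change the cost of approaching $\mu=2$?

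We show that it changes the cost from exponential to polynomial. To compare like with like, we always measure a kernel by its size as a binary matrix. We call a polar code \emph{binary} if it never glues. In both parts below, kernels may vary with the channel and from node to node, as in \cite{GRY22}.

\begin{theorem}[main theorem]\label{thm:main}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(a)] Over every BMS channel, for every power of two $N$, there is a glued polar code of length $N$ with kernels of size $O(\alpha^{-126})$, block error probability at most $1/N$, and gap to capacity $O_\alpha(N^{-1/(2+\alpha)})$. Decoding takes $2^{\poly(1/\alpha)}N\log N$ operations, and $\poly(1/\alpha)N\log N$ operations over a BEC.
\item[(b)] Over $\BEC(x)$ with $0<x<1$, any infinite family of binary polar codes with these error and gap guarantees must use kernels of size at least $2^{1/(3\alpha)}$.
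\end{enumerate}
\end{theorem}

Gluing also buys parallelism. With unlimited hardware, simplified successive cancellation takes about $N^{1-1/\mu}=\delta^{1-\mu}$ steps \cite{MHC21}, which is $1/\delta$ at best. The same order was conjectured for the number of iterations of message passing \cite{KhM01} and proved for several ensembles \cite{SaW09}. Erasure channels escape it through linear algebra. For other channels, such as the binary symmetric channel, we know of no published decoder of quasi-polynomial size and depth $\delta^{-c}$ with $c<1$.

\begin{theorem}[square-root latency]\label{thm:latency}
Fix a discrete memoryless channel of capacity $C$ and fix $\varepsilon>0$. For all small $\delta$ there is a code of rate at least $C-\delta$ and length $n\le\delta^{-2-\varepsilon}$ that is decoded, with average error probability at most $1/n$, by a Boolean circuit of fan-in two, depth $\delta^{-1/2-\varepsilon}$, and size $\exp(\polylog(1/\delta))$.
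\end{theorem}

Both constructions use one new kernel, several parts of which have precedents. Staggering polar blocks in time is due to Hassani and Urbanke \cite{HaU14}, who used it for universality. Channels that reveal a prefix of their input arise in Park and Barg \cite{PaB13}. Our rule for stopping once a candidate is likely enough is standard in variable-length coding \cite{PPV11}. Part (b) follows the test-function method of \cite{HAU14}. What we add is the observation that \emph{consecutive} synthetic symbols can be made to deviate from their mean information by nearly the same random amount. They can then be decoded in a pipeline, and the pipeline's output has the same property.

Section~\ref{sec:polar} defines glued polar codes. Section~\ref{sec:model} introduces flag sources, and Section~\ref{sec:kernel} the staircase kernel. Section~\ref{sec:step} shows that the kernel preserves regular flag sources. Sections~\ref{sec:small} and~\ref{sec:large} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:latency} proves Theorem~\ref{thm:latency}.

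\section{Glued Polar Code}\label{sec:polar}

Logarithms are binary, alphabets are finite, and \emph{distance} means total variation distance. A \emph{pair} $(X,Y)$ consists of a vector $X\in\FF_2^k$ to be guessed and side information $Y$.

A polar code of length $N$ is described by a tree. Each node carries a pair and a \emph{count} $\nu$, the number of iid copies of the pair at hand. The root carries the channel with uniform input and has count $N$.

An internal node picks a divisor $\ell\ge2$ of $\nu$ and an invertible $\ell k\times\ell k$ binary matrix $G$. This is its \emph{kernel}, and $\ell k$ is the \emph{size}. It takes $\ell$ copies of its pair and cuts $G(X^1,\dots,X^\ell)$ into consecutive blocks. The $i$th child has count $\nu/\ell$. Its task is to guess the $i$th block from $Y^1,\dots,Y^\ell$ and the earlier blocks. The code is \emph{binary} if every block is one bit.

Leaves have $k=1$, and a leaf of count $\nu$ stands for $\nu$ \emph{bit channels}. There are $N$ bit channels in all, and their capacities add up to $N$ times that of the root. A subset $\mathcal I$ of them carries information and the rest are frozen.

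The decoder is successive cancellation: it traverses the tree depth first and computes exact posteriors. Its block error probability lies between the maximum and the sum of the error probabilities of the bit channels in $\mathcal I$. It processes at most $N\log N$ kernels, and one of size $m$ costs $2^{O(m)}$ operations. Over a BEC every posterior is uniform on an affine subspace, as for the tetrahedral channels of \cite{DGG22}, so the cost drops to $\poly(m)$.

We use the following facts on the Bhattacharyya parameter $Z$ of a bit channel \cite{Ari09}, \cite[Problem~4.62]{RiU08}. The error probability $P_e$ satisfies $2P_e\le Z\le2\sqrt{P_e}$. The capacity is at most $\sqrt{1-Z^2}$. The children under Ar\i kan's kernel satisfy
\begin{equation}\label{for:Z}
Z^+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z^-\le2Z.
\end{equation}

\section{A Near-Erasure Channel Model}\label{sec:model}

Throughout, $L,a,w,\ell$ are powers of two, $L$ exceeds a large absolute constant, and
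\begin{equation}\label{for:param}
w=a\ge L^8,\qquad a^2\le\ell\le a^3/L^8.
\end{equation}
We keep two letters because $w$ counts bits and $a$ counts time.

\subsection{Flag source}

Consider a pair $(X,Y)$ in which the $n$ bits of $X$ are cut into \emph{stages} $X_1,\dots,X_R$, possibly empty. It is a \emph{flag source} if, given any value of $(Y,X_{<r})$ of positive probability, the stage $X_r$ consists of
\begin{itemize}
\item a prefix of \emph{fixed} bits, which are constant;
\item then at most $w$ \emph{soft} bits, with an arbitrary joint law;
\item then \emph{free} bits, which are uniform and independent of the soft bits.
\end{itemize}
The two cut points may depend on $(Y,X_{<r})$. Apart from its soft bits, each stage is thus an erasure channel.

\subsection{Source functionals}

The \emph{surprisal} of stage $r$ is $\iota_r\coloneqq-\log\PP(X_r\mid Y,X_{<r})$. Put $\iota_r\coloneqq0$ for $r\notin[1,R]$.

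The source is \emph{$(\eta,\sigma)$-regular} if there are constants $c_r$, zero outside $[1,R]$, and an event $\mathcal E$ of probability at least $1-\eta$, such that $e_r\coloneqq(\iota_r-c_r)1_{\mathcal E}$ satisfies
\begin{gather}
|e_r|\le L\sigma\quad\text{and}\quad\EE e_r^2\le\sigma^2\quad\text{for all }r,\label{for:R1}\\
\sum_{r\in I}(e_r-e_{r-1})^2\le L^4w^2\quad\text{for every set $I$ of $a$ consecutive integers.}\label{for:R2}
\end{gather}
The event $\mathcal E$ may depend on auxiliary randomness. The source is \emph{strongly} regular if \eqref{for:R2} holds with $L^4w^2/2$. Note that \eqref{for:R2} does not involve $\sigma$: surprisals may wander far, but they must wander slowly.

\begin{proposition}[seeds and windows]\label{pro:seed}
(i) A pair with $k\le L$, viewed as one stage, is a $(2^{-L},w)$-regular flag source.

(ii) Take a strongly $(\eta,\sigma)$-regular flag source with $\sigma\le Lw/2$. Any run of consecutive stages, with $Y$ and the earlier stages as side information, is an $(\eta,\sigma)$-regular flag source.
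\end{proposition}

\begin{IEEEproof}
For (i), take $c_1=0$ and $\mathcal E=\{\iota_1\le2L\}$. For (ii), keep $\mathcal E$ and the $c_r$ of the run. Only the two ends contribute new terms to \eqref{for:R2}, and these add up to at most $2L^2\sigma^2\le L^4w^2/2$.
\end{IEEEproof}

\section{Channel Synthesis}\label{sec:kernel}

Take $\ell$ iid copies of an $(\eta,\sigma)$-regular flag source with $n$ bits and $R$ stages, together with their events $\mathcal E$. Superscripts index the copies, and $Y'\coloneqq(Y^1,\dots,Y^\ell)$.

\subsection{Items}

Give copy $b$ a delay $d_b\in\{0,\dots,a-1\}$, using each delay $\ell/a$ times. For $1\le j\le J\coloneqq R+a-1$, \emph{item} $j$ is the concatenation
\[ V_j\coloneqq\bigl(X^b_{j-d_b}\bigr)_{b\le\ell}\in\FF_2^{n_j}, \]
where stages outside $[1,R]$ are empty. Let $p_j$ be the law of $V_j$ given $(Y',V_{<j})$. Define
\begin{align*}
S_j&\coloneqq-\log p_j(V_j)=\sum_b\iota^b_{j-d_b},\\
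s_j&\coloneqq\Bigl\lfloor\sum_b(c_{j-d_b}+\EE e_{j-d_b})\Bigr\rfloor,\\
D_j&\coloneqq\sum_b\bigl(e^b_{j-d_b}-\EE e_{j-d_b}\bigr),
\end{align*}
all zero for $j=0$. If every $\mathcal E^b$ occurs, then $0\le S_j-s_j-D_j<1$.

\subsection{The staircase kernel}

Let $G_1,\dots,G_J$ be independent, uniformly random invertible matrices, and let $U_j\coloneqq G_jV_j$. Roughly speaking, the first $S_j$ bits of $U_j$ look uniform and determine the rest. We release all the $U_j$ concurrently, each at $w$ bits per stage, with item $j$ running $a$ stages behind item $j-1$.

Precisely, let $R'\coloneqq(1+2/L)aJ$ and
\[ k_j(r)\coloneqq s_j+w(r-aj). \]
For $1\le r<R'$, let $\bar k_j(r)$ be $k_j(r)$ clipped to $[0,n_j]$. Let $\bar k_j(0)\coloneqq0$ and $\bar k_j(R')\coloneqq n_j$. The new stage $X^*_r$ lists bits $\bar k_j(r-1)+1$ through $\bar k_j(r)$ of $U_j$, for $j=1,\dots,J$ in this order. The invertible linear map $(X^1,\dots,X^\ell)\mapsto X^*$ is the \emph{staircase kernel}. Its size is $\ell n$.

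The \emph{deadline} of item $j$ is the time at which $S_j$ of its bits are out:
\[ \tau_j\coloneqq aj+\frac{S_j-s_j}w,\qquad\text{so that}\qquad k_j(r)-S_j=w(r-\tau_j). \]

\subsection{The idealized source}

The pair $(X^*,Y')$ is not exactly a flag source. We now define a flag source $(X',Y')$ with the same layout that imitates it.

Stage $1$ is entirely free. From then on we keep track of one \emph{open} item $j$, initially $j=1$. Items $i<j$ are \emph{closed} and have values $\hat V_i$, which we use in place of $V_{<j}$ to define $p_j$. For $1<r<R'$, stage $r$ is drawn as follows.
\begin{itemize}
\item The bits of a closed item $i$ are fixed to the corresponding bits of $G_i\hat V_i$.
\item The at most $w$ bits of the open item are soft. They follow the law of the corresponding bits of $G_jV$, $V\sim p_j$, conditioned on the bits of item $j$ drawn so far. If that condition is impossible, they are uniform.
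\item The bits of later items are free.
\end{itemize}
After the stage, call $v$ a \emph{candidate} if $p_j(v)\ge2^{L-k_j(r)}$ and $G_jv$ begins with the $\bar k_j(r)$ bits of item $j$ drawn so far. If there is exactly one candidate, item $j$ closes with that value, and item $j+1$, if there is one, opens.

Stage $R'$ is entirely fixed, as above for closed items and to zero for any others. Write $Q$ for the resulting law of $X'$ given $Y'$.

\section{Regular Sources Stay Regular}\label{sec:step}

The idealization is accurate if the deadlines arrive in order and well apart. Let $\mathcal A$ be the event that every $\mathcal E^b$ occurs and that, for all $j$,
\[ |D_j-D_{j-1}|\le\frac{aw}{2L},\qquad|D_j|\le\frac{L\sigma\sqrt\ell}2. \]

\begin{lemma}[deadlines are evenly spaced]\label{lem:even}
$\mathcal A$ fails with probability at most $\gamma\coloneqq\ell\eta+2J2^{-L}$. On $\mathcal A$, we have $|\tau_j-\tau_{j-1}-a|\le a/L$ for all $j$.
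\end{lemma}

\begin{lemma}[the idealization is faithful]\label{lem:faithful}
On average over the $G_j$, the distance between $(X^*,Y')$ and $(X',Y')$ is at most $(J+1)\gamma+JR'2^{-L}+J2^{-L/2}$.
\end{lemma}

Once a deadline passes, the $w$ bits per stage of that item turn from free to fixed. The new surprisals therefore count deadlines. Let $\chi(x)$ be $x$ clipped to $[0,1]$.

\begin{lemma}[surprisals count deadlines]\label{lem:count}
There are constants $c'_r$ and an event $\mathcal G\subseteq\mathcal A$ that fails with probability at most $\gamma+JR'2^{-L}+2(\ell n+J)2^{-L}$, over the sources and the $G_j$, such that on $\mathcal G$, for $1\le r\le R'$,
\begin{equation}\label{for:count}
-\log Q(X^*_r\mid Y',X^*_{<r})-c'_r
=w\sum_{j=1}^J\bigl(\chi(r-aj)-\chi(r-\tilde\tau_j)\bigr)+\xi_r.
\end{equation}
Here $\tau_j-1\le\tilde\tau_j\le\tau_j$ and $|\xi_r|\le2L+2$.
\end{lemma}

Appendix~\ref{app:stair} proves the three lemmas. Together they give the induction step behind both constructions.

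\begin{theorem}[staircase step]\label{thm:step}
Let
\[ \eta'\coloneqq\bigl(\ell(n+R)\bigr)^3(\eta+2^{-L/2}),\qquad
\sigma'\coloneqq\Bigl(1+\frac2L\Bigr)\frac{\sqrt\ell}a\,\sigma+5w. \]
For some choice of the $G_j$, the flag source $(X',Y')$ is strongly $(\eta',\sigma')$-regular and within distance $\eta'$ of $(X^*,Y')$.
\end{theorem}

\begin{IEEEproof}
Since $J+2\le\ell(n+R)$ and $R'\le2\ell R$, the bounds of Lemmas~\ref{lem:faithful} and~\ref{lem:count} add up to at most $\eta'$. Fix matrices for which the distance plus $\PP(\mathcal G^c)$ is at most $\eta'$. Couple $X'$ and $X^*$ maximally given $Y'$, and let $\mathcal E'\coloneqq\mathcal G\cap\{X'=X^*\}$. On $\mathcal E'$, the new deviation $e'_r$ is the right side of \eqref{for:count}. This remains true outside $[1,R']$ with $\xi_r=0$, because all $aj$ and $\tilde\tau_j$ lie in $[1,R'-1]$.

We first check \eqref{for:R2}. The increments of $r\mapsto\chi(r-\tau)$ are nonnegative, sum to $1$, and occur at $r\in(\tau,\tau+2)$. The points $\tilde\tau_j$ are more than $a/2$ apart, and so are the points $aj$. Hence $a$ consecutive values of $r$ meet at most three ramps of each kind, and
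\[ \Bigl(\sum_{r\in I}(e'_r-e'_{r-1})^2\Bigr)^{1/2}\le6w+(4L+4)\sqrt a\le7w. \]
This gives the strong form of \eqref{for:R2}.

Next we check \eqref{for:R1}. Let $g$ be the piecewise linear function with $g(\tau_j)=j$ for $0\le j\le J$ that is constant beyond $\tau_J$. By Lemma~\ref{lem:even}, $g$ is nondecreasing and has Lipschitz constant at most $(1+2/L)/a$. Fix $r\ge1$ and let $i\coloneqq\min(\lfloor r/a\rfloor,J)$, which is not random. Then $\sum_j\chi(r-aj)$ is within $1$ of $i$, and $\sum_j\chi(r-\tilde\tau_j)$ is within $2$ of $g(r)$. If $i<J$, then $|r-ai|<a$. If $i=J$, then $g(aJ)\le g(r)\le J$. In either case
\[ |g(r)-i|=|g(r)-g(\tau_i)|\le\Bigl(1+\frac2L\Bigr)\Bigl(1+\frac{|\tau_i-ai|}a\Bigr). \]
As $w|\tau_i-ai|\le|D_i|+1$, we obtain
\[ |e'_r|\le\Bigl(1+\frac2L\Bigr)\frac{|D_i|}a+5w. \]
Now $\EE D_i^2\le\ell\sigma^2$, and $|D_i|\le L\sigma\sqrt\ell/2$ on $\mathcal A$. Both parts of \eqref{for:R1} follow.
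\end{IEEEproof}

The step multiplies the length by $\ell$, the number of stages by about $a$, and $\sigma$ by about $\sqrt\ell/a$. Both ends of the range \eqref{for:param} are useful. At $\ell=a^2$ the fluctuations barely grow, which keeps symbols small. At $\ell=a^3/L^8$ the number of stages grows like the cube root of the length.

\section{Glued Kernels Can Be Small}\label{sec:small}

Let $1/\theta$ be a large power of two and let $m\coloneqq2\theta^{-126}$. For a bit channel, define
\[ \psi\coloneqq\min(Z,1-Z^2)^\theta. \]
We first show that a tree of small glued kernels does the work of an exponentially large binary kernel.

\begin{proposition}[a large kernel made of small ones]\label{pro:large}
There is a power of two $M=M(\theta)$ such that, for every bit channel, some tree of kernels of size at most $m$ turns $M$ copies of it into $M$ bit channels with
\[ \psi_1+\dots+\psi_M\le M^{1/2+\theta}/8. \]
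\end{proposition}

\begin{IEEEproof}
Set $L=\theta^{-3}$, $a=w=L^8$, $\ell=a^2$, $T=4/\theta$, and $M=\ell^T$. Then $m=2a^5L^2$ and $\log M=O(\theta^{-1}\log\theta^{-1})$. Call a flag source a \emph{window} if it has at most $aL$ stages and at most $2a^3L^2$ bits. The given bit channel is a regular window by Proposition~\ref{pro:seed}(i).

Apply the staircase kernel to a regular window. Its size is at most $\ell\cdot2a^3L^2=m$. Cut the first and last stages of the output into single bits, and let these pass through identity kernels from now on. Glue the other stages in runs of $aL$, the last run possibly shorter. Each of these stages has at most $Jw\le2aLw$ bits, so each run of the idealized source is a window. The number of runs is at most
\[ \frac{R'}{aL}+1\le\Bigl(1+\frac4L\Bigr)a. \]

Repeat this for $T$ generations, always choosing the kernel for the idealized window. We have $\sigma_0=w$ and $\sigma_{t+1}=(1+2/L)\sigma_t+5w$, so $\sigma_t\le10(T+1)w\le Lw/2$. Thus Proposition~\ref{pro:seed}(ii) applies in every generation, and all windows are regular.

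Let $\Delta_t$ bound the distance between an actual pair of generation $t$ and its idealization. Starting from $\Delta_0=0$ and $\eta_0=2^{-L}$, we have
\[ \eta_{t+1}\le(2m)^3(\eta_t+2^{-L/2}),\qquad\Delta_{t+1}\le\ell\Delta_t+\eta_{t+1}. \]
By induction both are at most $m^{4t}2^{-L/2}$, which is at most $\Delta\coloneqq2^{-L/4}$ for $t\le T$.

In generation $T$, cut the windows into bits as well. They yield at most $(1+4/L)^Ta^T\cdot2a^3L^2\le m\sqrt M$ bit channels, for which we use $\psi\le1$.

Every other bit channel comes from a first or a last stage. A bit of a first stage is free in the idealization, so $P_e\ge1/2-\Delta$ and $1-Z^2\le4\Delta$. A bit of a last stage is fixed in the idealization, so $P_e\le\Delta$ and $Z\le2\sqrt\Delta$. Either way $\psi\le(2\sqrt\Delta)^\theta\le2^{1-\theta^{-2}/8}\le1/M$.

The total is at most $2m\sqrt M$. Since $M^\theta=a^8\ge16m$, we are done.
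\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
Grow the tree by the following rule, applied to a bit channel of count $\nu$. If $\nu<M$, stop. Otherwise, if $\psi\ge1/8$, attach the tree of Proposition~\ref{pro:large}; its $M$ outputs have total $\psi$ at most $M^{1/2+\theta}\psi$. If $\psi<1/8$, use Ar\i kan's kernel. By \eqref{for:Z}, $\min(Z,1-Z^2)$ is at most doubled in one child and at most squared in the other. So the two children have total at most $(2^\theta+1/8)\psi\le2^{1/2}\psi$.

By induction on $\nu$, the bit channels below such a node have total at most $M\nu^{1/2+\theta}\psi$. Hence at most $MN^{1/2+3\theta}$ of the $N$ final bit channels have $\min(Z,1-Z^2)\ge N^{-2}$.

Let $\mathcal I$ consist of the bit channels with $Z<N^{-2}$. The block error probability is at most $1/N$. A bit channel with $1-Z^2<N^{-2}$ has capacity at most $1/N$. Summing capacities shows that the gap is at most $MN^{-1/2+3\theta}+1/N$. Finally, choose $\theta=\Theta(\alpha)$ with $1/2-3\theta\ge1/(2+\alpha)$. The decoding cost was bounded in Section~\ref{sec:polar}.
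\end{IEEEproof}

\section{Binary Kernels Must Be Large}\label{sec:large}

In the previous section the number of windows grew by a factor of $\sqrt\ell\,(1+4/L)$ per generation, against the ideal $\sqrt\ell$. A kernel whose outputs are all cut into bits loses a constant factor, whatever its size.

\begin{lemma}[the cost of cutting]\label{lem:cut}
A binary kernel of size $k\ge2$ turns $\BEC(x)$ into $\BEC(x_1),\dots,\BEC(x_k)$ with
\[ \sum_ix_i(1-x_i)\ge\sqrt{9k/8}\;x(1-x). \]
\end{lemma}

\begin{IEEEproof}
Let $B$ be the number of erased inputs. Let $f_i$ indicate that output $i$ is not determined by the unerased inputs and the earlier outputs. This depends only on the erasure pattern, and $\sum_if_i=B$ by counting dimensions. With primes denoting an independent copy,
\[ 2\sum_ix_i(1-x_i)=\sum_i\EE|f_i-f'_i|\ge\EE|B-B'|. \]
The difference $B-B'$ has the law of $\sum_i\beta_i\zeta_i$, where all factors are independent, $\beta_i$ is Bernoulli with mean $4x(1-x)$, and $\zeta_i=-1,0,1$ with probabilities $1/4,1/2,1/4$. By Jensen's inequality and the formula for the mean deviation of a binomial,
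\[ \EE|B-B'|\ge4x(1-x)\,\EE\Bigl|\sum_i\zeta_i\Bigr|=4x(1-x)\,k\binom{2k}k4^{-k}. \]
The sequence $\sqrt k\binom{2k}k4^{-k}$ is increasing and equals $3\sqrt2/8$ at $k=2$. The claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose all kernels have size at most $m$, and define $\rho$ by $m^\rho=\sqrt{9/8}$. Then $\sqrt{9k/8}\ge k^{1/2+\rho}$ for $k\le m$. By Lemma~\ref{lem:cut} and induction on the tree, the erasure probabilities of the $N$ bit channels satisfy
\[ \sum_{i=1}^Nx_i(1-x_i)\ge N^{1/2+\rho}\,x(1-x). \]
A block error probability of at most $1/N$ forces $x_i\le2/N$ for $i\in\mathcal I$. Since $\sum_ix_i=Nx$,
\[ N(1-x)-|\mathcal I|=\sum_{i\notin\mathcal I}(1-x_i)-\sum_{i\in\mathcal I}x_i\ge N^{1/2+\rho}x(1-x)-4. \]
The gap guarantee thus requires $1/(2+\alpha)\le1/2-\rho$. Hence $\alpha\ge4\rho=2\log(9/8)/\log m>1/(3\log m)$.
\end{IEEEproof}

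\section{Flag Sources Decode Sooner}\label{sec:latency}

We now run the staircase at the other end of \eqref{for:param}, without cutting it into windows.

\begin{theorem}[cube-root polarization]\label{thm:cube}
Fix $\varepsilon>0$. For every large $N$ there are $M\in[N^{1-\varepsilon},N]$, $L=\Theta(\log^3N)$, and $w=\polylog N$ with the following property. For every pair $(X,Y)$ with $k\le\log^3N$, there is an invertible $kM\times kM$ matrix $G$ such that $G(X^1,\dots,X^M)$, with side information $Y^1,\dots,Y^M$, is within distance $\eta$ of an $(\eta,\sigma)$-regular flag source with $R$ stages, where
\[ R\le M^{1/3+\varepsilon},\qquad\sigma\le M^{1/6+\varepsilon},\qquad\eta=2^{-L/4}. \]
If the alphabet of $Y$ is fixed, the conditional laws of successive stages can be computed in depth $\polylog N$ and size $\exp(\polylog N)$ per stage.
\end{theorem}

\begin{IEEEproof}
Let $L$ be the least power of two that is at least $\log^3N$. Let $a=w=L^\kappa$ for a large integer constant $\kappa$, and let $\ell=a^3/L^8$. Let $M=\ell^T$ be the largest power of $\ell$ not exceeding $N$. Round the law of $X$ given $Y$ to multiples of $2^{-2L}$, which moves the pair by at most $2^{-L}$. Use the result as the seed and apply Theorem~\ref{thm:step} $T$ times.

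We have $R_{t+1}\le2a(R_t+a)$ and $\sigma_{t+1}\le\sqrt a\,\sigma_t$. Therefore
\[ R\le a(4a)^T\le aM^{(\kappa+1)/(3\kappa-8)},\qquad\sigma\le a^{1+T/2}=aM^{\kappa/(6\kappa-16)}, \]
which suffices for large $\kappa$. In every step $\ell(n+R)\le N^2$. As in Proposition~\ref{pro:large}, the failure probability and the distance are then at most $N^{7T}2^{-L/2}\le2^{-L/4}$. The circuits are described in Appendix~\ref{app:circuit}.
\end{IEEEproof}

At most $Rw$ bits, far fewer than $\sqrt M$, are neither known nor erased. This does not contradict the dispersion bound, because the erasure pattern is random. An outer erasure code will absorb that randomness.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:latency}]
Let $X$ be uniform on $\FF_2^k$ with $k=\lceil2\log N\rceil$. Feed $\varphi(X)$ to the channel, where $\varphi$ is chosen so that $\varphi(X)$ is within distance $O(2^{-k})$ of a capacity-achieving input. The output $Y$ satisfies $k-H(X|Y)\ge C-1/N$.

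Apply Theorem~\ref{thm:cube} and take $B\coloneqq\lceil\sigma^2\rceil$ independent blocks. At a cost of $2B\eta$ in error probability, replace the blocks by flag sources and condition each on its event $\mathcal E$. Let $\lambda_r\coloneqq\EE[\iota_r\mid\mathcal E]$. Surprisals are nonnegative and their expectations sum to the conditional entropy. By continuity of conditional entropy, $\sum_r\lambda_r\le MH(X|Y)+1$.

In stage $r$, a block has at most $\iota_r+w$ bits that are not fixed, and $\iota_r$ lies in an interval of length $2L\sigma$. By Hoeffding's inequality, except with probability $e^{-L^2/2}$, the $B$ blocks together have at most
\[ u_r\coloneqq\bigl\lceil B(\lambda_r+w)+L^2\sigma\sqrt B\bigr\rceil \]
such bits. Multiply the concatenation of the $r$th stages of all blocks by a uniformly random binary matrix with $u_r+L$ rows, and give this \emph{syndrome} to the decoder. Any given set of at most $u_r$ columns is independent except with probability $2^{-L}$.

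The decoder works through $r=1,\dots,R$. In each round it computes the fixed bits of stage $r$ in all blocks, and then solves a linear system for the other bits. At the end it inverts $G$. It fails with probability at most $2B\eta+2R2^{-L}\le1/(MB)$. Its depth is $R\polylog N\le M^{1/3+2\varepsilon}$ and its size is $\exp(\polylog N)$.

Fix matrices and syndrome values for which the conditional error probability is at most this average. The inputs with these syndromes form an affine subspace of $\FF_2^{kMB}$, on which the conditional law is uniform. It is our set of messages, and $\varphi$ is the encoder. The length is $n=MB\le2M^{4/3+2\varepsilon}$, and the rate is at least
\[ k-\frac1{MB}\sum_r(u_r+L)\ge C-\frac{R\polylog N}M\ge C-M^{-2/3+2\varepsilon}. \]
Taking $N=\delta^{-3/2-O(\varepsilon)}$ makes the gap at most $\delta$. The length is then $\delta^{-2-O(\varepsilon)}$ and the depth is $\delta^{-1/2-O(\varepsilon)}$. It remains to rescale $\varepsilon$.
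\end{IEEEproof}

\section{Conclusions}

Scaling exponent $2+\alpha$ needs kernels of size exponential in $1/\alpha$ if their outputs are bits, and only polynomial size if the outputs may be glued. The kernel that shows this also brings the decoding depth down to about $\delta^{-1/2}$.

These are asymptotic existence results. The kernels depend on the channel, we did not optimize the exponent $126$, and we make no claim about practical lengths. It remains open whether one small glued kernel can serve at every node, whether the circuits of Theorem~\ref{thm:latency} can have polynomial size, and whether their depth can be reduced further.

\appendices

\section{Proofs for the Staircase Kernel}\label{app:stair}

We use one property of $G_j$. For $v\ne v'$, the vectors $G_jv$ and $G_jv'$ share their first $k$ bits with probability at most $2^{-k}$. We also write
\[ \pi_j(k)\coloneqq p_j\{v:G_jv\text{ and }U_j\text{ share their first $k$ bits}\}. \]

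\subsection{Evenly spaced deadlines (Lemma~\ref{lem:even})}

Bernstein's inequality says that a sum of independent centered variables, bounded by $K$ and of total variance at most $v$, exceeds $t$ in absolute value with probability at most $2\exp(-\min(t^2/(4v),\,3t/(4K)))$.

\begin{IEEEproof}
For $D_j-D_{j-1}$, condition \eqref{for:R2} gives $K=2L^2w$. Each delay is used $\ell/a$ times, so the total variance is at most
\[ \frac\ell a\,\EE\sum_{r=j-a+1}^j(e_r-e_{r-1})^2\le\frac\ell aL^4w^2\le\frac{a^2w^2}{L^4}. \]
For $D_j$, condition \eqref{for:R1} gives $K=2L\sigma$ and $v=\ell\sigma^2$. Each inequality in the definition of $\mathcal A$ thus fails with probability at most $2e^{-L^2/16}\le2^{-L}$. On $\mathcal A$,
\[ |\tau_j-\tau_{j-1}-a|\le\frac{|D_j-D_{j-1}|+1}w\le\frac aL. \]
\end{IEEEproof}

\subsection{Faithful idealization (Lemma~\ref{lem:faithful})}

\begin{IEEEproof}
Let $t_0\coloneqq1$. For $j\ge1$, let $t_j\coloneqq\lceil\tau_j+L/w\rceil$, the least integer $r$ with $p_j(V_j)\ge2^{L-k_j(r)}$. Then $\tau_j\le t_j<\tau_j+2$. So on $\mathcal A$,
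\begin{equation}\label{for:order}
t_0<t_1<\dots<t_J<R',\qquad S_j-k_j(t_{j-1})=w(\tau_j-t_{j-1})\ge L.
\end{equation}

Let $\mathcal B$ be the event that there are no $j$, no $r\in[1,R')$, and no $v\ne V_j$ such that $p_j(v)\ge2^{L-k_j(r)}$ and $G_jv$ shares its first $\bar k_j(r)$ bits with $U_j$. Such a $v$ can exist only if $L\le k_j(r)<n_j$. In that case at most $2^{k_j(r)-L}$ vectors are likely enough, and each collides with probability at most $2^{-k_j(r)}$. Hence $\PP(\mathcal B^c)\le JR'2^{-L}$.

Feed $X^*$ to the procedure that defines $Q$. On $\mathcal A\cap\mathcal B$, induction on $j$ shows that item $j$ is open exactly in the stages $t_{j-1}<r\le t_j$, and that it closes with $\hat V_j=V_j$.

Let $f_j$ be $k_j(t_{j-1})$ clipped to $[0,n_j]$. This is a function of $(Y',V_{<j})$ alone. On $\mathcal A\cap\mathcal B$, the first $f_j$ bits of $U_j$ are treated as free, the bits up to $\bar k_j(t_j)$ as soft, and the rest are fixed to their true values. Since $\pi_j(k)\ge p_j(V_j)$,
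\[ Q(X^*\mid Y')=\prod_j2^{-f_j}\frac{\pi_j(\bar k_j(t_j))}{\pi_j(f_j)}
\ge\PP(X^*\mid Y')\prod_j\frac{2^{-f_j}}{\pi_j(f_j)}. \]
The distance equals $\EE\bigl(1-Q(X^*|Y')/\PP(X^*|Y')\bigr)^+$. As $(1-\prod x_j)^+\le\sum(1-x_j)^+$ for $x_j\ge0$, its average over the matrices is at most
\[ \gamma+JR'2^{-L}+\sum_j\EE\Bigl(1-\frac{2^{-f_j}}{\pi_j(f_j)}\Bigr)^+. \]

Given $(Y',V_{<j})$, the $j$th term is the expected distance from uniform of the first $f_j$ bits of $G_jV$, $V\sim p_j$. It vanishes if $f_j=0$. Otherwise we use the leftover hash lemma \cite{ILL89} in the following form: a hash to $f$ bits with collision probability at most $2^{-f}$ maps a law $p$ to within expected distance
\[ p\{v:p(v)>2^{-f-L}\}+2^{-L/2} \]
of uniform. So the $j$th term is at most $\PP\{f_j>0,\ S_j<f_j+L\}+2^{-L/2}$. If $f_j>0$, then $f_j\le k_j(t_{j-1})$, so by \eqref{for:order} this event is disjoint from $\mathcal A$. Each term is therefore at most $\gamma+2^{-L/2}$.
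\end{IEEEproof}

\subsection{Counting deadlines (Lemma~\ref{lem:count})}

\begin{IEEEproof}
Let $\mathcal C$ be the event that
\[ \bigl|-\log\pi_j(k)-\min(k,S_j)\bigr|\le L+1\qquad\text{for all $j$ and all }0\le k\le n_j. \]
We always have $\pi_j(k)\ge2^{-S_j}$. There are only $2^k$ prefixes, so $\pi_j(k)\ge2^{-k-L}$ except with probability $2^{-L}$. In the other direction, the mean of $\pi_j(k)$ over $G_j$ is at most $2^{-S_j}+2^{-k}$. By Markov's inequality, $\pi_j(k)\le2^{L+1-\min(k,S_j)}$ except with probability $2^{-L}$. Hence $\PP(\mathcal C^c)\le2(\ell n+J)2^{-L}$.

Work on $\mathcal G\coloneqq\mathcal A\cap\mathcal B\cap\mathcal C$, and let $h_j(r)\coloneqq\min(\bar k_j(r),S_j)$. Consider the contribution of item $j$ to $-\log Q(X^*_r\mid Y',X^*_{<r})$.
\begin{itemize}
\item If $r\le t_{j-1}$, its bits are free, and $\bar k_j(r)\le S_j$ by \eqref{for:order}. It contributes exactly $h_j(r)-h_j(r-1)$.
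\item If $r>t_j$, its bits are fixed. It contributes $0$, and $h_j(r)=h_j(r-1)=\min(n_j,S_j)$.
\item If it is open, it contributes $\log\pi_j(\bar k_j(r-1))-\log\pi_j(\bar k_j(r))$. This is within $2L+2$ of $h_j(r)-h_j(r-1)$.
\end{itemize}
At most one item is open, so the total is $\sum_j(h_j(r)-h_j(r-1))+\xi_r$ with $|\xi_r|\le2L+2$.

Let $\tilde\tau_j\coloneqq aj+(\min(n_j,S_j)-s_j)/w$. Taking $k=n_j$ in $\mathcal C$ gives $S_j\le n_j+L+1$, so $\tau_j-1\le\tilde\tau_j\le\tau_j$. For $1\le r\le R'$,
\[ h_j(r)=\min\bigl(k_j(r)^+,n_j,S_j\bigr)=k_j(r)^+-w(r-\tilde\tau_j)^+, \]
where the case $r=R'$ uses $t_j<R'$. Also $h_j(0)=0$ and $\tilde\tau_j\ge1$. The terms $k_j(r)^+$ are not random, and $x^+-(x-1)^+=\chi(x)$. Hence the total equals a constant depending on $r$, minus $w\sum_j\chi(r-\tilde\tau_j)$, plus $\xi_r$. Let $c'_r$ be that constant minus $w\sum_j\chi(r-aj)$. This gives \eqref{for:count}.
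\end{IEEEproof}

\section{Circuits for Flag Sources (Theorem~\ref{thm:cube})}\label{app:circuit}

A \emph{predictor} reads the side information and then the stages, one at a time. Before each stage it outputs the two cut points, the fixed bits, and a table of integer weights proportional to the law of the soft bits. For the seed this is a table lookup.

The predictor for $X'$ stores the bits read so far, the closed values, the index $j$ of the open item, and the states of $\ell$ predictors for the copies. Their current outputs describe $p_j$. For each of the at most $2^{\ell w}$ values $z$ of the soft bits of $V_j$, the law $p_j$ is uniform on a coset of one and the same coordinate subspace. The weight of $z$ is a product of $\ell$ table entries. On reading a stage, the predictor does three things.
\begin{enumerate}
\item It tests whether item $j$ closes. For each $z$ in parallel, it compares the probability of a vector in that coset with $2^{L-k_j(r)}$, and it solves the linear system that makes $G_jv$ match the bits read. This finds the candidate if it is unique.
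\item If the item closes, it passes the pieces of $\hat V_j$ to the $\ell$ predictors. They advance in parallel, each by at most one stage.
\item It outputs the next law. The weight of a value of the next soft bits is the total weight of those $z$ for which the extended system is solvable. This is correct because all solvable systems have the same number of solutions.
\end{enumerate}

A generation multiplies the bit length of the weights by $\ell$ and adds $O(\ell w)$, so this length stays polynomial in $N$. Iterated sums and products of integers, as well as ranks and solutions of linear systems over $\FF_2$ \cite{BGH82,Mul87}, have circuits of polynomial size and polylogarithmic depth. The matrices and schedules are hard-wired and selected by index.

Each of the $T\le\log N$ generations therefore adds $\polylog N$ to the depth per stage, and the same holds for initialization. There are at most $2M$ predictors in all, each of size $2^{O(\ell w)}\poly(N)=\exp(\polylog N)$ per stage.

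\end{document}
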